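\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Hiring Teams with Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the secretary problem for monotone objectives with complementarities, in the model of Feldman and Izsak. For objectives of supermodular degree $d$ and matroids of rank $k$, they obtained a competitive ratio of $O(d^3\log d+d^2\log k)$. We show that the right dependence on $d$ is linear, up to a sublogarithmic factor in the rank. We give an $O(d\log k/\log\log k)$-competitive algorithm for every matroid, and an $O(d)$-competitive algorithm for uniform matroids. We also prove an unconditional lower bound of $\Omega(d)$ for matroids of rank $O(d^2)$. For intersections of $p$ matroids our bounds become $O(d(p+\log k))$ and $\Omega(pd)$, which match when $p\ge\log k$. The algorithms apply to the larger class of objectives of supermodular width $d$, whose supermodular degree may be unbounded.
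\end{abstract}

\section{Introduction}

An employer interviews candidates in random order and must answer each one before seeing the next. When candidates are substitutes, the value of a team is a submodular function, and a constant fraction of the optimum is attainable under any matroid constraint \cite{Sin26,FZ18}. Often, however, a candidate is valuable only together with certain colleagues. Rejecting one person can then destroy the value of several others.

Feldman and Izsak \cite{FI17} proposed a secretary model for this situation. They measure complementarity by the supermodular degree $d$ of the objective \cite{FeI13}, the largest number of elements that can increase the marginal value of any one element. Their algorithms lose more than $d^3$, even under a cardinality constraint. Offline, a greedy algorithm loses only $d+2$ under any matroid constraint \cite{FI14}. How much does complementarity really cost an online algorithm?

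There are two evident sources of loss. First, a valuable group may need all of its $d+1$ members, so the algorithm may have to act within the first $1/d$ fraction of the input. Second, hiring a candidate together with $d$ colleagues may exclude $d+1$ members of the optimal team. We show that these two losses add rather than multiply, and that a loss of order $d$ is unavoidable even with unlimited computation.

\subsection{The Model}

The elements of a set $N$ arrive in uniformly random order, and each is irrevocably accepted or rejected on arrival. The accepted set must be independent in a known constraint system, whose independent sets have at most $k$ elements. The goal is to maximize an unknown monotone function $f$ of this set.

Once $u$ has arrived, the algorithm may ask for its marginal value with respect to any set, including sets of elements that have not arrived. Thus a candidate can tell the employer which colleagues she needs. Without such queries the competitive ratio can be exponential in $d$ \cite{FI17}. An algorithm is $\rho$-competitive if its expected value is at least $1/\rho$ times the offline optimum on every instance.

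\subsection{Our Results}

Our upper bounds hold for objectives of supermodular \emph{width} at most $d$ \cite{CTZ19}, a class that contains all objectives of supermodular degree at most $d$. The first bound applies to $p$-extendible systems. These include matroids ($p=1$) and intersections of $p$ matroids. In asymptotic statements we take $d\ge1$ and $k\ge16$.

\medskip\noindent
\textbf{Main Result 1} (Theorem~\ref{thm:main})\textbf{.}
For every $p$-extendible system there is an $O(d(p+\log k))$-competitive algorithm. For every matroid there is an $O(d\log k/\log\log k)$-competitive algorithm.

\medskip\noindent
\textbf{Main Result 2} (Theorem~\ref{thm:uniform})\textbf{.}
For uniform matroids there is an $O(d)$-competitive algorithm.

\medskip\noindent
\textbf{Main Result 3} (Theorem~\ref{thm:lower})\textbf{.}
For all $p,d\ge1$, there is an intersection of $p$ matroids with $k=O(pd^2)$ on which every algorithm has competitive ratio $\Omega(pd)$ for objectives of supermodular degree at most $d$.
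\medskip

The table compares our upper bounds with those of \cite{FI17}. Its last row also follows from Theorem~\ref{thm:main}.

\begin{center}
\begin{tabular}{l|c|c}
Constraint & \cite{FI17}, degree $d$ & This paper, width $d$\\\hline
Any matroid & $O(d^3\log d+d^2\log k)$ & $O(d\log k/\log\log k)$\\
Uniform matroid & $O(d^3\log d)$ & $O(d)$\\
Matroid of rank $k\le d+1$ & $O(k\log k)$ & $O(k)$
\end{tabular}
\end{center}

Together, the results show that the optimal ratio for matroids of rank at most $k$ is $d^{1+o(1)}$ whenever $(d+1)^2\le k\le 2^{d^{o(1)}}$. For intersections of $p$ matroids it is $\Theta(pd)$ whenever $p(d+1)^2\le k\le2^p$.

We do not determine the ratio for a single matroid up to a constant. A factor of $\log k/\log\log k$ remains, and no such factor is needed when $d=0$. Our lower bound also does not apply to uniform matroids.

\subsection{Our Techniques}

We give each element a \emph{score}. This is the largest marginal value it can have with respect to the current team together with a feasible set of future colleagues. Marginal values can rise as the team grows, but scores can only fall.

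The main algorithm posts a price that descends through $L$ levels, by a factor $\gamma$ at each step, during the first $\Theta(1/d)$ fraction of the input. It hires every element whose score meets the price and commits to hiring that element's colleagues.

In the analysis we follow the part of the optimum that is still compatible with the team. When an element is excluded from it, the value lost is at most that element's current score. If the score is at most $\gamma$ times the price, we charge the loss to the hire that caused it, at a cost of $O(pd\gamma)$. Otherwise the element was affordable throughout the previous phase. It then contributed to the algorithm's expected gain in that phase, and we charge the loss to this gain at a cost of $O(dL)$. Each element is charged in only one way, which gives $O(d(p\gamma+L))$. The algorithm never needs an estimate of the optimal value.

For the lower bound we adapt the familiar instance with many mutually exclusive groups, one of which is unusually valuable by chance \cite{BIK07,KW12}. We replace each element by a block of complementary elements. A matroid of rank four can then forbid two blocks from belonging to different groups, however many groups there are.

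\subsection{Related Work}

\paragraph{Measures of Complementarity.}
Feige and Izsak \cite{FeI13} introduced the supermodular degree. Feldman and Izsak \cite{FI14} gave an offline greedy $(p(d+1)+1)$-approximation for $p$-extendible systems. Our way of tracking the remaining optimum follows the exchange analysis of such greedy algorithms. Chen, Teng and Zhang \cite{CTZ19} introduced supermodular width and analyzed offline batched greedy algorithms for it.

\paragraph{Secretary Problems with Complementarities.}
The closest work is \cite{FI17}. We take from it the model, the short initial sample, the rule of committing to an element together with its future colleagues, and the random choice between a single hire and a threshold algorithm. That paper uses one randomly chosen threshold. The lower bounds it discusses are computational, such as the $\Omega(d/\log d)$ hardness of the offline problem.

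Descending thresholds appear in offline submodular maximization \cite{BV14} and in prophet secretary problems \cite{EHKS18}. Repeating the classical rule \cite{Dyn63} on consecutive segments of the input, as we do for uniform matroids, is due to Bateni, Hajiaghayi and Zadimoghaddam \cite{BHZ13}.

\paragraph{Matroid Secretary Problems.}
Singla \cite{Sin26} recently proved the matroid secretary conjecture of \cite{BIK07}, and Huang \cite{Hua26} obtained the optimal ratio $e$. The reduction of Feldman and Zenklusen \cite{FZ18} then gives a constant ratio for submodular objectives, which is the case $d=0$. These results do not cover complementarities, and we do not use them.

\paragraph{Lower Bounds from Exclusive Groups.}
Representing the instance of \cite{BIK07,KW12} by few partition matroids is a delicate problem \cite{SVW23,FPT26}. With complementary pairs we can instead use sparse paving matroids, of the kind that underlies the oracle lower bound for matroid parity \cite{JK82,Lov81}.

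\section{Model and Preliminaries}

\subsection{Objectives and constraints}

Let $f:2^N\to\mathbb{R}_{\ge0}$ be monotone, with $|N|=n$. We assume $f(\emptyset)=0$, since a guarantee for $f-f(\emptyset)$ implies the same guarantee for $f$. Write $f(u\mid S)=f(S+u)-f(S)$.

\begin{description}
\item[Supermodular degree:] Let $D(u)$ be the set of elements $v$ such that $f(u\mid S+v)>f(u\mid S)$ for some $S$. The degree of $f$ is $\max_u|D(u)|$.
\item[Supermodular width:] The width of $f$ is at most $d$ if, for all $u$ and all $S\subseteq T\subseteq N-u$, there is $B\subseteq T\setminus S$ with
\begin{equation}\label{eq:width}
|B|\le d\qquad\text{and}\qquad f(u\mid S\cup B)\ge f(u\mid T).
\end{equation}
\end{description}
Taking $B=(T\setminus S)\cap D(u)$ shows that the width is at most the degree. The function $\mathbf 1[|S|\ge2]$ has width $1$ and degree $n-1$.

A downward-closed family of independent sets is \emph{$p$-extendible} if the following holds. Whenever $X\subseteq Y$ and both $Y$ and $X+e$ are independent, there is $Z\subseteq Y\setminus X$ with $|Z|\le p$ such that $(Y\setminus Z)+e$ is independent. Intersections of $p$ matroids are $p$-extendible \cite{Mes06}.

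Until Section~\ref{sec:lower}, $f$ has width at most $d$ and the constraint is $p$-extendible. Every independent set has size at most $k$, where $1\le k\le n$. We put
\[
b=\min\{d+1,k\}.
\]
Let $O$ be an optimal independent set, and let $\OPT=f(O)$.

\subsection{Arrivals and scores}

The algorithm knows $N$, $d$ and $k$, and can test any set for independence. After $u$ arrives it can query $f(u\mid S)$ for any $S\subseteq N$. As usual, we let the elements arrive at independent uniform times in $[0,1]$. The algorithm simulates this by drawing $n$ times and assigning them to the arrivals in increasing order.

Our algorithms maintain an independent \emph{team} $A$, initially empty, which may contain elements that have not arrived. Such elements are accepted when they arrive. An element is \emph{free} if it has not arrived and is not in $A$. Let $F$ be the set of free elements. The \emph{score} of $u\in F$ is
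\[
s(u)=\max\{f(u\mid A\cup B):\ B\subseteq F-u,\ A\cup B+u\text{ is independent}\},
\]
with $s(u)=0$ if there is no such $B$. By \eqref{eq:width}, a positive score is attained by a set $B$ with $|B|\le b-1$. The score of an arriving element refers to the state just before its arrival.

To \emph{hire} an arriving free element $u$ is to add $B+u$ to $A$, for such a set $B$. If $s(u)=0$, hiring does nothing. A hire adds at most $b$ elements and, by monotonicity, increases $f(A)$ by at least $s(u)$. Arriving elements that do not end up in $A$ are rejected.

A score can be computed on arrival with $n^{d+O(1)}$ queries. For degree $d$ and the oracle for $D(u)$ used in \cite{FI17}, $O(2^d)$ queries suffice.

\begin{observation}\label{obs:monotone}
As long as $u$ is free, its score does not increase.
\end{observation}
\begin{proof}
Let $(A,F)$ be a state and $(A',F')$ a later state with $u\in F'$. Then $A\subseteq A'$, and both $A'\setminus A$ and $F'$ are subsets of $F$. If $B'$ is a valid choice for $u$ in the later state, then $B=B'\cup(A'\setminus A)$ is valid in the earlier one, and $A\cup B=A'\cup B'$.
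\end{proof}

\subsection{Toolbox}

The first two lemmas show that discarding a small random fraction of the elements preserves most of the optimum.

\begin{lemma}\label{lem:marginals}
Every independent set $S$ satisfies $\sum_{u\in S}f(u\mid S-u)\le b\,f(S)$.
\end{lemma}
\begin{proof}
Let $w_u=f(u\mid S-u)$ and start with $Q=\emptyset$. While $Q\ne S$, choose $u\in S\setminus Q$ with the largest $w_u$. By \eqref{eq:width} and $|S|\le k$, there is $B\subseteq(S-u)\setminus Q$ with $|B|\le b-1$ and $f(u\mid Q\cup B)\ge w_u$. Add $B+u$ to $Q$. This increases $f(Q)$ by at least $w_u$ and increases $\sum_{v\in Q}w_v$ by at most $bw_u$. Summing over the steps proves the lemma.
\end{proof}

\begin{lemma}\label{lem:survival}
Let $S$ be independent, and obtain $S_t$ by deleting each element independently with probability $t<1$. Then $\E[f(S_t)]\ge(1-t)^bf(S)$.
\end{lemma}
\begin{proof}
Let $\varphi(t)=\E[f(S_t)]$. The event $u\in S_t$ is independent of $S_t-u$. Hence, by Lemma~\ref{lem:marginals},
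\[
-\varphi'(t)=\sum_{u\in S}\E[f(u\mid S_t-u)]
=\frac1{1-t}\,\E\Big[\sum_{u\in S_t}f(u\mid S_t-u)\Big]
\le\frac{b\,\varphi(t)}{1-t}.
\]
Thus $\varphi(t)/(1-t)^b$ is nondecreasing.
\end{proof}

We also use the standard extension of the exchange property to sets.

\begin{lemma}\label{lem:exchange}
If $A\cup C$ and $A\cup Q$ are independent, then there is $Z\subseteq C\setminus Q$ with $|Z|\le p|Q|$ such that $A\cup Q\cup(C\setminus Z)$ is independent.
\end{lemma}
\begin{proof}
Start with $X=A\cup(Q\cap C)$ and $Y=A\cup C$. Insert the elements of $Q\setminus X$ into both sets, one at a time. By extendibility, each insertion keeps $Y$ independent after we delete at most $p$ elements of $Y\setminus X\subseteq C\setminus Q$.
\end{proof}

\section{A Competitive Ratio Linear in the Width}

In this section we prove our general upper bound.

\begin{theorem}\label{thm:main}
Let $\gamma\ge2$, and let $L\ge1$ be an integer with $\gamma^L\ge k/b$. There is an online algorithm with competitive ratio
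\[
24\,b\,(1+p\gamma+8L).
\]
\end{theorem}

Taking $\gamma=2$ gives $O(b(p+\log(2k/b)))$. For matroids, taking $\gamma=2+\sqrt{\log k}$ gives $O(b\log k/\log\log k)$.

Let $m_u$ be the score of $u$ in the initial state $A=\emptyset$, $F=N$. This number is deterministic and can be computed when $u$ arrives. Let $H$ consist of the $b$ elements with the largest $m_u$, with ties broken by a fixed order, and put
\[
W=\sum_{u\in H}m_u.
\]
Deleting the elements of $O\cap H$ from $O$ one at a time shows that
\begin{equation}\label{eq:split}
f(O\setminus H)\ge\OPT-W.
\end{equation}
We compete with $W$ by a single hire (Section~\ref{sec:single}), and with $f(O\setminus H)$ by descending prices (Section~\ref{sec:prices}).

\subsection{Making a Single Hire}\label{sec:single}

The \emph{record rule} has an integer parameter $h\ge b$ and may start in any state at a fixed time $t<1$. Let $\eta=1/(8h)$. The rule uses two consecutive intervals of length $\eta(1-t)$, beginning at $t$. Each free element arrives in each interval with probability $\eta$.

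Rank the free elements by their scores at time $t$, breaking ties by a fixed order. The rule hires nobody in the first interval. In the second, it hires the first free element that outranks all free elements that have arrived since $t$, and makes no further hire.

\begin{lemma}\label{lem:record}
Given the history up to time $t$, the record rule increases $f(A)$ in expectation by at least $1/(32h)$ times the sum of the $h$ largest scores at time $t$. (If fewer than $h$ elements are free, the sum is over all of them.)
\end{lemma}
\begin{proof}
Fix an element $u$ of rank at most $h$ with positive score. Fix a set $B$ that attains this score, with $|B|\le b-1$. Let $X$ consist of $B$ and the elements that outrank $u$, so that $|X|\le2h$. Consider three events:
\begin{enumerate}
\item $u$ arrives in the second interval.
\item No element of $X$ arrives in either interval.
\item Among the free elements outside $X+u$ that arrive in the two intervals, the highest-ranked one, if any, arrives in the first.
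\end{enumerate}
These events concern disjoint sets of elements, so they are independent. All three occur with probability at least
\[
\eta\cdot(1-2\eta)^{2h}\cdot\frac12\ge\frac\eta4=\frac1{32h}.
\]
In that case the rule hires $u$. Its score has not changed, because $A$ has not changed and $B$ is still free. The rule makes only one hire, so we may sum over $u$.
\end{proof}

Let $\ALG_1$ be the expected value of the record rule with $t=0$ and $h=b$. Lemma~\ref{lem:record} gives
\begin{equation}\label{eq:single}
W\le32\,b\,\ALG_1.
\end{equation}

\subsection{Hiring with Descending Prices}\label{sec:prices}

Let $\theta=1/(8b)$. The second algorithm proceeds as follows.

\begin{enumerate}
\item Reject all arrivals in $[0,\theta)$. Let $M$ be the largest $m_u$ among them, or $0$ if there are none. Set $q_j=M/\gamma^j$ for $j=0,\dots,L$.
\item Divide $[\theta,2\theta)$ into $L$ phases of length $\theta/L$. In phase $j=1,\dots,L$, hire every arriving free element whose current score is at least $q_j$.
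\item After time $2\theta$, accept only the elements already in $A$.
\end{enumerate}

Let $A^\star$ be the final team and let $\ALG_2=\E[f(A^\star)]$. Evaluating $F$ and the scores at the end of phase $j$, define
\[
G_j=\sum_{u\in F}s(u)\cdot\mathbf 1[s(u)\ge q_j].
\]
This is the total score of the elements that still meet the price when the phase ends. We first show that the algorithm collects a $\theta/L$ fraction of it.

\begin{lemma}\label{lem:gain}
$\E\big[\sum_{j=1}^LG_j\big]\le8bL\cdot\ALG_2$.
\end{lemma}
\begin{proof}
Fix an element $u$ and the arrival times of all other elements. Consider the auxiliary run in which $u$ arrives at time $1$. For $t$ in phase $j$, let $g(t)$ be the score of $u$ just before time $t$ in this run, provided that $u$ is free and this score is at least $q_j$. Otherwise let $g(t)=0$.

The actual run agrees with the auxiliary run until $u$ arrives. Hence the expected score collected by hiring $u$ is $\int_\theta^{2\theta}g(t)\,dt$.

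Suppose that, for some arrival time of $u$, it contributes $x>0$ to $G_j$. Then the two runs agree through phase $j$, and Observation~\ref{obs:monotone} gives $g(t)\ge x$ throughout that phase. So the contribution of $u$ to $\sum_jG_j$ is always at most $(L/\theta)\int_\theta^{2\theta}g(t)\,dt$.

Take expectations and sum over $u$. The scores of the hired elements sum to at most $f(A^\star)$, and $L/\theta=8bL$.
\end{proof}

Let $C_0$ be the set of elements of $O\setminus H$ that arrive after time $2\theta$. Let $\mathcal E$ be the event that some element of $H$ arrives before time $\theta$. On $\mathcal E$ we have $m_u\le M=q_0$ for all $u\notin H$. The next lemma is the main step.

\begin{lemma}\label{lem:charge}
For every realization in $\mathcal E$,
\[
f(C_0)\le(1+pb\gamma)\,f(A^\star)+\sum_{j=1}^LG_j+bM.
\]
\end{lemma}
\begin{proof}
We maintain a set $C\subseteq C_0\setminus A$, initially $C_0$, such that $A\cup C$ is independent. All elements of $C$ are free up to time $2\theta$. Deleting an element $z$ from $C$ therefore decreases $f(A\cup C)$ by
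\[
\lambda_z:=f\big(z\mid A\cup(C-z)\big)\le s(z).
\]

Suppose a hire is about to add a set $Q$ to $A$. Lemma~\ref{lem:exchange} gives a set $Z\subseteq C\setminus Q$ with $|Z|\le pb$. We first delete the elements of $Z$ from $C$, one at a time. We then replace $A$ by $A\cup Q$ and $C$ by $C\setminus Q$. This preserves independence and does not decrease $f(A\cup C)$. At the end of phase $L$, we delete all remaining elements of $C$, one at a time.

The quantity $f(A\cup C)$ starts at $f(C_0)$ and ends at $f(A^\star)$. Thus
\[
f(C_0)\le f(A^\star)+\sum_z\lambda_z,
\]
where each deleted element $z$ appears once. We divide the deletions into three cases.

\medskip\noindent
\textbf{Case 1:} $z$ is deleted for a hire in phase $j$, and $\lambda_z\le q_{j-1}$.
Each hire in phase $j$ increases $f(A)$ by at least $q_j=q_{j-1}/\gamma$ and causes at most $pb$ deletions. These losses therefore total at most $pb\gamma f(A^\star)$.

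\medskip\noindent
\textbf{Case 2:} $z$ is deleted for a hire in phase $j$, and $\lambda_z>q_{j-1}$.
Since $\lambda_z\le m_z\le q_0$, we have $j\ge2$. At the end of phase $j-1$ the element $z$ was free. By Observation~\ref{obs:monotone}, its score then was at least $\lambda_z>q_{j-1}$. So $z$ contributes at least $\lambda_z$ to $G_{j-1}$.

\medskip\noindent
\textbf{Case 3:} $z$ is deleted at the end of phase $L$.
Either $\lambda_z<q_L$, or $z$ contributes at least $\lambda_z$ to $G_L$. Losses of the first kind total at most $kq_L\le bM$.

\medskip\noindent
Distinct elements use distinct terms of $\sum_jG_j$. Adding the three cases proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Pr[\mathcal E]=1-(1-\theta)^b\ge1-e^{-1/8}\ge1/9$. The event $\mathcal E$ depends only on the elements of $H$, so it is independent of $C_0$. By Lemma~\ref{lem:survival} and \eqref{eq:split},
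\[
\E[f(C_0)\mathbf 1_{\mathcal E}]\ge\frac19(1-2\theta)^bf(O\setminus H)\ge\frac{\OPT-W}{12}.
\]
On $\mathcal E$, the number $M$ equals $m_u$ for some $u\in H$ that arrives before time $\theta$. Hence $\E[bM\mathbf 1_{\mathcal E}]\le b\theta W=W/8$. Lemmas~\ref{lem:gain} and~\ref{lem:charge} now give
\[
\frac{\OPT-W}{12}\le(1+pb\gamma+8bL)\,\ALG_2+\frac W8.
\]
Rearranging and using \eqref{eq:single}, we obtain
\[
\OPT\le12b(1+p\gamma+8L)\,\ALG_2+80b\,\ALG_1\le12b(1+p\gamma+8L)(\ALG_1+\ALG_2).
\]
Running each of the two algorithms with probability $1/2$ proves the theorem.
\end{proof}

\section{A Rank-Free Ratio for Uniform Matroids}

Under a cardinality constraint, a hire does not exclude any particular element. We can therefore repeat the record rule and dispense with prices.

\begin{theorem}\label{thm:uniform}
For the uniform matroid of rank $k$, there is an $87b$-competitive algorithm.
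\end{theorem}
\begin{proof}
Run the record rule with $h=k$ in $r=\lfloor k/b\rfloor\ge k/(2b)$ consecutive rounds. Each round starts when the two intervals of the previous round end. Let $\ALG$ be the expected final value.

Consider the start of any round. Let $U$ be the set of elements of $O$ that have not arrived, and let $C=U\setminus A$. Each element of $O$ lies in $U$ independently, with the same probability. This probability is at least $(1-\frac1{4k})^r\ge1-\frac1{4b}$. Lemma~\ref{lem:survival} therefore gives $\E[f(U)]\ge\frac34\OPT$.

Order $C$ arbitrarily, and let $C_{<u}$ be the set of elements before $u$. By \eqref{eq:width}, each $u\in C$ has a set $B\subseteq C_{<u}$ with $|B|\le b-1$ and $f(u\mid A\cup B)\ge f(u\mid A\cup C_{<u})$. Since $|A|\le(r-1)b\le k-b$, the set $A\cup B+u$ is independent. Hence
\[
\sum_{u\in C}s(u)\ge f(A\cup C)-f(A)\ge f(U)-f(A).
\]
As $|C|\le k$, Lemma~\ref{lem:record} shows that the expected gain in this round is at least $(\frac34\OPT-\ALG)/(32k)$.

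We may assume that this quantity is positive. Summing over the rounds gives $64b\,\ALG\ge\frac34\OPT-\ALG$, and so $\OPT\le\frac43\cdot65b\,\ALG\le87b\,\ALG$.
\end{proof}

\section{A Linear Loss Is Necessary}\label{sec:lower}

In this section we prove a lower bound that holds regardless of running time.

\begin{theorem}\label{thm:lower}
For all integers $p,d\ge1$, there is an intersection of $p$ matroids, each of rank at most $p(d+1)^2/2$, with the following property. Every randomized algorithm has competitive ratio at least $p(d+1)/18$ for monotone objectives of supermodular degree at most $d$. This holds even if the algorithm is told $D(u)$ when $u$ arrives.
\end{theorem}

\paragraph{Construction.}
Let
\[
m=\lfloor(d+1)/2\rfloor\ge(d+1)/3,\qquad\ell=pm,\qquad k=2m\ell\le p(d+1)^2/2.
\]
We prove a lower bound of $\ell/6$, so we may assume $\ell\ge2$.

There are $\ell^{2\ell}$ \emph{groups}. Group $g$ consists of $\ell$ \emph{blocks} $T_{g,1},\dots,T_{g,\ell}$, and we call $i$ the \emph{index} of $T_{g,i}$. Block $T_{g,i}$ consists of $m$ pairs of elements $P_{g,i,1},\dots,P_{g,i,m}$. All the pairs are disjoint.

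Color each edge $\{i,j\}$ of the complete graph on $[\ell]$ by $i+j\bmod\ell$. This is a proper edge coloring, and we identify its $\ell$ colors with $[p]\times[m]$. For an edge $\{i,j\}$ of color $(a,t)$, define a set system $K_{ij}$ on
\[
\bigcup_g\big(P_{g,i,t}\cup P_{g,j,t}\big).
\]
A set is independent in $K_{ij}$ if it has at most four elements and is not one of the \emph{forbidden sets}
\[
P_{g,i,t}\cup P_{g',j,t},\qquad g\ne g'.
\]

\begin{observation}
$K_{ij}$ is a matroid.
\end{observation}
\begin{proof}
All sets of size at most three are independent. It thus suffices to check augmentation for independent sets $X$ and $Y$ with $|X|=3$ and $|Y|=4$. Two forbidden sets share at most two elements, so at most one of them contains $X$. If no element of $Y\setminus X$ augments $X$, then $Y\setminus X$ is a single element $y$, and $Y=X+y$ is forbidden. This contradicts the independence of $Y$.
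\end{proof}

Fix $a\in[p]$. Since the coloring is proper, the matroids $K_{ij}$ whose colors have first coordinate $a$ have disjoint ground sets. Take their direct sum with the free matroid on the remaining elements, and truncate it to rank $k$. The constraint is the intersection of the $p$ resulting matroids.

Each block is \emph{active} independently with probability $1/\ell^2$. Let $f(S)$ be the number of active blocks contained in $S$. This function is monotone and has supermodular degree at most $2m-1\le d$.

\begin{lemma}\label{lem:groups}
Every group is an independent set. If an independent set contains three or more whole blocks, then they all belong to one group.
\end{lemma}
\begin{proof}
A group has $k$ elements and meets each $K_{ij}$ in a set of size four that is not forbidden. This proves the first statement.

Three blocks of the same index $i$ would put six elements in $K_{ij}$, for any $j\ne i$. So among three or more blocks in an independent set, two indices occur. Any two blocks with distinct indices $i$ and $j$ belong to the same group, since otherwise they contain a forbidden set of $K_{ij}$. Fix two such blocks. Every other block differs in index from one of them, so it belongs to their group too.
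\end{proof}

\paragraph{The Offline Benchmark.}
A given group has all its blocks active with probability $\ell^{-2\ell}$. Some group has this property with probability at least $1-1/e$. Hence $\E[\OPT]\ge\ell/2$.

\paragraph{Online Algorithms.}
An algorithm may accept parts of blocks from several groups and decide later which blocks to complete. The bound $k$ on the size of independent sets limits what it gains in this way.

\begin{proposition}\label{prop:online}
Every online algorithm has expected value at most $3$ on this random instance.
\end{proposition}
\begin{proof}
Fix the arrival order and the algorithm's random bits. The answer to any query about an element $u$ depends only on whether the block of $u$ is active. We may therefore tell the algorithm the status of each block when its first element arrives. It learns nothing else about $f$.

Say that a group is \emph{opened} when the algorithm first accepts one of its elements. At most $k$ groups are opened. Let $Y_r$ count the active blocks of the $r$-th opened group that have had no arrival by the time it is opened. Set $Y_r=0$ if fewer than $r$ groups are opened. Given the history at the time of opening, the blocks with no arrival are still active independently with probability $1/\ell^2$. Therefore
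\[
\E[(Y_r-1)^+]\le\E\binom{Y_r}2\le\binom\ell2\ell^{-4}\le\frac1{2\ell^2}.
\]

A block that had an arrival before its group was opened has lost an element and cannot be completed. So the algorithm completes at most $1+Y_r$ active blocks in the $r$-th opened group. The extra $1$ accounts for the block of the opening element. By Lemma~\ref{lem:groups}, its value is at most
\[
\max\Big\{2,\ 1+\max_{r\le k}Y_r\Big\}\le2+\sum_{r=1}^k(Y_r-1)^+.
\]
Since $k\le2\ell^2$, the right-hand side has expectation at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A $\rho$-competitive algorithm has expected value at least $\E[\OPT]/\rho\ge\ell/(2\rho)$ on the random instance. Proposition~\ref{prop:online} gives $\rho\ge\ell/6\ge p(d+1)/18$.
\end{proof}

\begin{thebibliography}{EHKS18}\small

\bibitem[BHZ13]{BHZ13} M.~Bateni, M.~Hajiaghayi, and M.~Zadimoghaddam. Submodular secretary problem and extensions. \emph{ACM Transactions on Algorithms}, 2013.

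\bibitem[BIK07]{BIK07} M.~Babaioff, N.~Immorlica, and R.~Kleinberg. Matroids, secretary problems, and online mechanisms. In \emph{SODA}, 2007.

\bibitem[BV14]{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.

\bibitem[CTZ19]{CTZ19} W.~Chen, S.-H.~Teng, and H.~Zhang. Capturing complementarity in set functions by going beyond submodularity/subadditivity. In \emph{ITCS}, 2019. arXiv:1805.04436.

\bibitem[Dyn63]{Dyn63} E.~B.~Dynkin. The optimum choice of the instant for stopping a Markov process. \emph{Soviet Mathematics Doklady}, 1963.

\bibitem[EHKS18]{EHKS18} S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla. Prophet secretary for combinatorial auctions and matroids. In \emph{SODA}, 2018.

\bibitem[FeI13]{FeI13} U.~Feige and R.~Izsak. Welfare maximization and the supermodular degree. In \emph{ITCS}, 2013.

\bibitem[FI14]{FI14} M.~Feldman and R.~Izsak. Constrained monotone function maximization and the supermodular degree. In \emph{APPROX}, 2014.

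\bibitem[FI17]{FI17} M.~Feldman and R.~Izsak. Building a good team: Secretary problems and the supermodular degree. In \emph{SODA}, 2017. Bounds quoted from arXiv:1507.06199.

\bibitem[FPT26]{FPT26} D.~Fotakis, C.~Platanos, and T.~Tolias. A nearly tight lower bound for matroid intersection prophet inequalities. arXiv:2609.20696, 2026.

\bibitem[FZ18]{FZ18} M.~Feldman and R.~Zenklusen. The submodular secretary problem goes linear. \emph{SIAM Journal on Computing}, 2018.

\bibitem[Hua26]{Hua26} Z.~Huang. Settling the matroid secretary problem. arXiv:2609.30421, 2026.

\bibitem[JK82]{JK82} P.~M.~Jensen and B.~Korte. Complexity of matroid property algorithms. \emph{SIAM Journal on Computing}, 1982.

\bibitem[KW12]{KW12} R.~Kleinberg and S.~M.~Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.

\bibitem[Lov81]{Lov81} L.~Lov\'asz. The matroid matching problem. In \emph{Algebraic Methods in Graph Theory}, 1981.

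\bibitem[Mes06]{Mes06} J.~Mestre. Greedy in approximation algorithms. In \emph{ESA}, 2006.

\bibitem[Sin26]{Sin26} S.~Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.

\bibitem[SVW23]{SVW23} R.~R.~Saxena, S.~Velusamy, and S.~M.~Weinberg. An improved lower bound for matroid intersection prophet inequalities. In \emph{ITCS}, 2023.

\end{thebibliography}
\end{document}
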